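\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introconjecture}[introtheorem]{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introexample}[introtheorem]{Example}
\newtheorem{introproblem}[introtheorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MEF}{\mathrm{MEF}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Substitutive sequences along Piatetski-Shapiro sequences}
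\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every substitutive sequence, and every sequence of linear complexity, has the same letter frequencies along $\fl{n^c}$, $1<c<7/5$, as along all integers. This was known for automatic sequences. For every point of a minimal substitutive system we determine the entire limit distribution of the subsequence: its terms behave like independent samples from fibres over the maximal equicontinuous factor. In particular, the subsequence is normal whenever the system is weakly mixing.

For a primitive substitution the range of $c$ always extends beyond $7/5$. It is governed by the lengths of return words, and reaches $3/2$ if no eigenvalue other than the dominant one lies outside the unit circle. Furthermore, we show that quadratic complexity is the threshold for results of this kind.
\end{abstract}

\maketitle

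\section*{Introduction and statement of the results}

Much is known about the behaviour of automatic sequences along sparse sets of integers. The proofs rely on the arithmetic of digits, above all on the fact that carries rarely propagate far. This is one reason to ask whether a given substitutive sequence is secretly automatic. Krawczyk and M\"ullner \cite{KM} answered that question in the uniformly recurrent case: automaticity is equivalent to a restrictive eigenvector condition on the lengths of return words. They also showed that without this condition all fibres over the maximal equicontinuous factor ($\MEF$) can be uncountable even when the $\MEF$ is an odometer, and they called for a study of generic fibres.

We show that for the first family of polynomially sparse sets one usually considers, the Piatetski-Shapiro sequences, automaticity can be dispensed with. What remains of the substitution in the answer is precisely the $\MEF$ and its generic fibres.

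\begin{introproblem}\label{prob}
For a substitutive sequence $x$ and a noninteger $c>1$, find the frequencies of letters and of words in the subsequence $x^{[c]}=(x_{\fl{n^c}})_{n\geq0}$.
\end{introproblem}

We solve Problem \ref{prob} for $c<7/5$: for letters with no assumption on $x$, and for words when $x$ is uniformly recurrent. Here a sequence is \emph{substitutive} if it is a coding of an infinite fixed point $\varphi^\infty(a)$ of a substitution $\varphi$, which need not be primitive or growing. We write $p_x(\ell)$ for the number of words of length $\ell$ that appear in $x$.

\begin{introtheorem}\label{thm:freq}
Let $x$ be a sequence over a finite alphabet $\A$ which is substitutive or satisfies $p_x(\ell)\leq\ell^{1+o(1)}$, and let $1<c<7/5$. There is $\eta>0$ such that for every $f\colon\A\to\R$
\begin{equation}\label{eq:freq}
\sum_{n\leq N}f(x_{\fl{n^c}})=\int_0^N f(x_{\fl{\xi^c}})\,d\xi+O(N^{1-\eta}).
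\end{equation}
In particular, a letter has a frequency (resp.\ logarithmic frequency) in $x^{[c]}$ if and only if it has one in $x$, and the two are equal.
\end{introtheorem}

Logarithmic frequencies exist in every substitutive sequence \cite{Bell}, and hence also in $x^{[c]}$.

Now let $X\subset\A^{\Z}$ be a minimal, uniquely ergodic subshift with shift map $T$ and invariant measure $\mu$. Its $\MEF$ is the rotation of a compact abelian group $G$ by an element $\gamma$. Let $\pi\colon X\to G$ be the factor map and let $\mu=\int_G\mu_z\,dz$ be the disintegration of $\mu$, so that $\mu_z$ is carried by the fibre $\pi^{-1}(z)$.

\begin{introtheorem}\label{thm:law}
Let $X$ be a minimal, uniquely ergodic subshift of complexity $O(\ell)$ whose eigenfunctions in $L^2(\mu)$ all have continuous versions, and let $1<c<7/5$. For every $x\in X$ and $k\geq0$, the points
\[
\big(T^{\fl{n^c}}x,\ T^{\fl{(n+1)^c}}x,\ \dots,\ T^{\fl{(n+k)^c}}x\big),\qquad n\geq0,
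\]
are equidistributed in $X^{k+1}$ with respect to the measure
\begin{equation}\label{eq:law}
\int_{G^2}\int_{[0,1)^2}\ \bigotimes_{i=0}^k\mu_{z+iw+\fl{u+iv}\gamma}\ du\,dv\,dz\,dw.
\end{equation}
If $X$ is weakly mixing, this measure is $\mu^{\otimes(k+1)}$.
\end{introtheorem}

The hypotheses hold for the system $X_\varphi$ of every primitive substitution \cite{Host,Que}. They therefore hold for all minimal substitutive systems, each of which is finite or conjugate to some $X_\varphi$ \cite{DHS}.

For these systems we can go further. Let $\varphi$ be a primitive substitution with dominant eigenvalue $\lambda>1$ and a fixed point starting with $a$, and let $\mathrm{R}_a$ be the set of return words to $a$. Let $Q_\varphi$ be the monic polynomial of least degree that gives a linear recurrence for all the sequences $(|\varphi^j(w)|)_{j\geq0}$, $w\in\mathrm{R}_a$. It divides the characteristic polynomial of the incidence matrix $M_\varphi$. In these terms, the main theorem of \cite{KM} says that a nonperiodic fixed point is automatic if and only if $Q_\varphi(t)=t^s(t-\lambda)$ for some $s$. Let $\mathsf{M}(Q_\varphi)$ be the Mahler measure, that is, the product of $\max(1,|\zeta|)$ over the roots $\zeta$ of $Q_\varphi$.

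\begin{introtheorem}\label{thm:range}
Let $\varphi$ be as above. There is $\beta\in[1,2)$ with $\beta\leq\log\mathsf{M}(Q_\varphi)/\log\lambda$ such that, for every coding $X$ of $X_\varphi$ and every $x\in X$, the conclusions of Theorems \ref{thm:freq} and \ref{thm:law} hold for
\[
1<c<1+\frac{\beta}{3\beta-1}.
\]
The upper bound always exceeds $7/5$. It equals $3/2$ if all roots of $Q_\varphi$ other than $\lambda$ have modulus at most $1$.
\end{introtheorem}

\begin{introexample}\label{ex:KM}
Let $\varphi$ be the substitution
\[a\mapsto abbbba,\quad b\mapsto aa\]
studied in \cite{KM}. Its fixed point $x$ is not automatic, and the $\MEF$ of $X_\varphi$ is $\Z_2$. The eigenvalues of $M_\varphi$ are $4$ and $-2$, so $\beta\leq3/2$ and Theorem \ref{thm:range} applies for $1<c<10/7$. We check in Example \ref{ex:KM2} that almost every $\mu_z$ gives both letters probability $1/2$. Hence every word of length $k$ has frequency $2^{-k}$ in $x^{[c]}$.
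\end{introexample}

Mauduit and Rivat \cite{MR} proved \eqref{eq:freq} for $q$-multiplicative functions and $c<7/5$. Deshouillers, Drmota and Morgenbesser \cite{DDM} extended the result on frequencies to all automatic sequences, in the same range. For the Thue--Morse sequence, M\"ullner and Spiegelhofer \cite{MS} proved normality for $c<3/2$, and Spiegelhofer \cite{Sp20} found the letter frequencies for $c<2$. The level of distribution behind the latter result has recently been extended to automatic sets \cite{Bases}. Synchronizing automatic sequences are understood for all noninteger $c$ \cite{DDMSS}, and the Zeckendorf sum of digits is treated in \cite{Sp14}. To our knowledge, Theorems \ref{thm:freq} and \ref{thm:law} were not known for general primitive substitutions for any $c>1$.

On the dynamical side, ergodic averages along $\fl{n^c}$ converge almost everywhere \cite{BW}, but unique ergodicity does not give convergence at every point \cite{Pav}. Venkatesh \cite{Ven} proved convergence at every point for horocycle flows on compact quotients and $c$ close to $1$. His method needs polynomial bounds for twisted ergodic averages; see \cite{Auer} for a general version and \cite{Forni} for such bounds for typical translation flows. Theorems \ref{thm:freq} and \ref{thm:law} assume no rate of equidistribution or mixing. They use low complexity instead, and the next result shows how low it has to be.

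\begin{introtheorem}\label{thm:threshold}\leavevmode
\begin{enumerate}
\item If $p_x(\ell)=O(\ell^\kappa)$ with $1\leq\kappa<2$, then \eqref{eq:freq} holds for $1<c<4/(\kappa+2)$.
\item For every $1<c<3/2$ there is a binary sequence $x$ with $p_x(\ell)=O(\ell^2\log\ell)$ such that the letter $1$ has frequency $1/5$ in $x$ and frequency $1$ in $x^{[c]}$.
\end{enumerate}
\end{introtheorem}

As in \cite{Ven,Sp14}, we approximate $n^c$ locally by arithmetic progressions. An average of $x$ along a short progression depends only on its step and on the word of $x$ in which it lies. It is small in mean square, so we have to show that the pairs (step, word) produced by $n^c$ do not cluster. A repeated pair forces $n'^c-n^c$ to be close to the distance between two copies of a word, and low complexity lets us manage with few such distances. This count plays the part that the double large sieve plays in \cite{MR,DDM}, and it requires no numeration system.

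Theorem \ref{thm:freq} is false for $c=2$, as the indicator of the squares is substitutive. We expect integer exponents to be the only exceptions.

\begin{introconjecture}\label{con}
For every noninteger $c>1$ and every substitutive $x$, formula \eqref{eq:freq} holds with error term $o(N)$.
\end{introconjecture}

Our method does not go past $3/2$. There are about $N^{2(c-1)}$ pairs (step, word), and for larger $c$ the $N$ sample points cannot fill them.

\section{Examples and corollaries}

We call a sequence \emph{normal} if every word has a frequency in it equal to the product of the frequencies of its letters. The first corollary shows that the entropy of the subsequence measures the size of a generic fibre over the $\MEF$.

\begin{corollary}\label{cor:entropy}
Let $X$ and $c$ be as in Theorem \ref{thm:law} or \ref{thm:range}, let $x\in X$, and let $\varrho$ be a continuous map from $X$ to a finite set. The sequence $y=(\varrho(T^{\fl{n^c}}x))_n$ is generic for a measure which depends neither on $x$ nor on $c$ and has entropy
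\[
h(\varrho)=\int_G H_{\mu_z}(\varrho)\,dz,
\]
where $H_{\mu_z}(\varrho)$ is the Shannon entropy of $\varrho$ under $\mu_z$. Furthermore:
\begin{enumerate}
\item $y$ is normal if and only if $\varrho$ and $\pi$ are independent, and this holds for all $\varrho$ if and only if $X$ is weakly mixing;
\item for $y=x^{[c]}$, the entropy is zero if and only if $X$ has discrete spectrum.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:law}, the limit process is conditionally independent given $(z,w,u,v)$. Under the shift these parameters are replaced by $(z+w+\fl{u+v}\gamma,w,\{u+v\},v)$. For fixed $w$ and $v$ this is a rotation of the compact group
\begin{equation}\label{eq:susp}
\widetilde G=(G\times\R)/\Z(\gamma,-1),
\end{equation}
so the parameters form a system of zero entropy. Conditioning on such a system does not change the entropy of a process, which gives the formula.

If $\varrho$ and $\pi$ are independent, normality follows from \eqref{eq:law}. Conversely, normality gives $h(\varrho)=H_\mu(\varrho)$, which is independence. It holds for all $\varrho$ exactly when $G$ is trivial. In (ii), the entropy vanishes if and only if the zeroth coordinate is almost everywhere a function of $\pi$, that is, if and only if $\pi$ is a measurable isomorphism.
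\end{proof}

\begin{example}
The Thue--Morse and Rudin--Shapiro sequences, written with values $\pm1$, have continuous spectral measures \cite{Que}. So their letters are independent of $\pi$, and both sequences are normal along $\fl{n^c}$ for $1<c<3/2$. For Thue--Morse this is the theorem of \cite{MS}, without its error term.
\end{example}

\begin{example}
The Chacon sequence, fixed by $0\mapsto0010$, $1\mapsto1$, generates a weakly mixing system. It is a coding of the fixed point of the primitive substitution $0\mapsto0012$, $1\mapsto12$, $2\mapsto012$, whose eigenvalues are $3$, $1$ and $0$. For $1<c<3/2$, a word with $i$ zeros and $j$ ones therefore has frequency $(2/3)^i(1/3)^j$ along $\fl{n^c}$.
\end{example}

\begin{example}\label{ex:KM2}
We return to Example \ref{ex:KM}. Both letters have frequency $1/2$, so the $2\cdot4^n$ atoms of the partition
\[\mathcal{P}_n=\{T^i\varphi^n[e]\mid e\in\{a,b\},\ 0\leq i<|\varphi^n(e)|\}\]
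have equal measure. It is shown in the proof of \cite[Thm.\ 3.1]{KM} that $\pi\equiv i\bmod 2^n$ on such an atom, and that the atom splits into four atoms of $\mathcal{P}_{n+1}$, two for each value of the next binary digit of $\pi$. Hence all later digits are independent of $\mathcal{P}_n$, and almost every $\mu_z$ is uniform on the $2^{n+1}$ atoms with $i\equiv z\bmod2^n$. For $n=1$, two of these four atoms carry the letter $a$, as claimed.

The coding by $\mathcal{P}_n$ has $h=(n+1)\log2$, which is unbounded in $n$. In an automatic system the fibres over the $\MEF$ have bounded cardinality, so $h$ is bounded. Thus the subsequence detects that this system is not automatic.
\end{example}

\begin{corollary}
Let $E$ be a uniquely ergodic interval exchange of $[0,1)$ satisfying Keane's condition, and let $1<c<7/5$. For every $\xi\in[0,1)$ the sequence $(E^{\fl{n^c}}\xi)_n$ is uniformly distributed. If $E$ is weakly mixing, then for every $k$ its $k$-tuples of consecutive terms are uniformly distributed in $[0,1)^k$.
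\end{corollary}

\begin{proof}
Partition $[0,1)$ into finitely many half-open intervals on which $E$ is a translation. The itineraries generate a minimal, uniquely ergodic subshift of linear complexity, which is a measurable factor of $E$. Apply Theorems \ref{thm:freq} and \ref{thm:law}, and let the mesh of the partition tend to $0$.
\end{proof}

\section{Proof of Theorems \ref{thm:freq} and \ref{thm:threshold}}\label{sec:proof}

\subsection*{Notation}
We fix $1<c<3/2$ and a sequence $x$. Implied constants may depend on both. Finite words and one-sided sequences are indexed from $0$, and are extended arbitrarily to elements of $\A^{\Z}$ when necessary. We write $e(t)=e^{2\pi it}$. For a large real number $N$ put
\[
D=N^{c-1},\qquad t_n=n^c,\qquad \alpha(t)=ct^{1-1/c},\qquad \alpha_n=\alpha(t_n)=cn^{c-1}.
\]
On $[DN,4DN]$ we have $\alpha(t)\in[D,3D]$ and $\alpha'(t)\asymp1/N$. The letter $I$ denotes an arbitrary subinterval of $(N,2N]$. The number $\eta>0$ is sufficiently small in terms of $x$ and $c$, and $A\lesssim B$ means $A\ll N^{C\eta}B$ with an absolute constant $C$.

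A \emph{rule of radius} $h$ is a measurable function $g(y;\alpha,t)$ of $y\in\A^{\Z}$, $\alpha\in[D,3D]$ and $t\in\R$, with $|g|\leq1$ and $g(Ty;\alpha,t)=g(y;\alpha,t+1)$, which depends on $y$ only through the letters $y_i$ with $|i-t|\leq h$.

Fix a smooth probability density $\psi$ supported in $[-1,1]$, and let $\psi_R(t)=\psi(t/R)/R$. Convolutions are taken in $t$. For a step function $f$ with values in $[0,1]$, its \emph{envelopes at scale} $R$ are
\[
f^+=\psi_R*\sup_{|s|\leq R}f(\cdot+s),\qquad f^-=\psi_R*\inf_{|s|\leq R}f(\cdot+s).
\]
They satisfy $0\leq f^-\leq f\leq f^+\leq1$, they agree with $f$ at distance more than $2R$ from its jumps, and their $k$th derivatives are $O_k(R^{-k})$. If $f$ is a rule of radius $h$, they are rules of radius $h+2R$.

\subsection*{Parsings}
Let $D\leq H\leq L\leq DN$. Cut $[DN,\infty)$ into consecutive half-open intervals of length $L$, called \emph{blocks}. An \emph{$(H,L)$-parsing} of $x$ consists of a word $W$ of length $U\geq H$, a set $\G$ of integers in $(N,2N]$, and integers $a_n$, $n\in\G$, such that
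\[
x_i=W_{i-a_n}\quad\text{whenever } |i-t_n|\leq6H.
\]
All these indices are required to lie inside $W$. The \emph{defect} of the parsing is $1/N$ times the number of integers of $(N,2N]$ outside $\G$. We write $K$ for the number of distinct nonzero differences $a_{n'}-a_n$, where $n,n'\in\G$ and $t_n,t_{n'}$ lie in a common block.

Let $1\leq\beta\leq2$. We say that $x$ \emph{has exponent} $\beta$ if for all large $N$ and all $D\leq H\leq L\leq N$ it has an $(H,L)$-parsing of defect $0$ with
\[
U\leq HN^{o(1)},\qquad K\leq(L/H)^\beta N^{o(1)},
\]
uniformly in $H$ and $L$. To construct parsings we use a known argument from text compression; compare \cite{KNP}.

\begin{lemma}\label{lem:dict}
Let $w$ be a finite word and $\ell\geq1$. There are at most $p_w(3\ell)/\ell+4$ factors of $w$ of length at most $2\ell$ which together contain all factors of $w$ of length $\ell$. Their concatenation has length at most $2p_w(3\ell)+8\ell$.
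\end{lemma}

\begin{proof}
Mark the integer $k$ if the first occurrence of some word of length $\ell$ starts in $[k\ell,(k+1)\ell)$, and take the parts of $w$ on the intervals $[k\ell,(k+2)\ell)$ with $k$ marked. All but four marked $k$ satisfy $k\geq1$ and $(k+3)\ell\leq|w|$. For these, each word $w_{[i,i+3\ell)}$ with $(k-1)\ell\leq i<k\ell$ contains a first occurrence, and so is itself a first occurrence. These words are distinct, which bounds the number of marked $k$.
\end{proof}

The \emph{$h$-window} at $n$ is the word formed by the letters $x_i$ with $|i-t_n|\leq h$.

\begin{lemma}\label{lem:twolevel}
Let $\G$ be a nonempty set of integers in $(N,2N]$.
\begin{enumerate}
\item If the $10L$-windows at all $n\in\G$ appear in $W$, then $W$ and $\G$ give an $(L,L)$-parsing with $K=0$.
\item If the $10H$-windows at all $n\in\G$ appear in $W$, and the $20L$-windows appear in a word $W'$ of length $V$, then $W$ and $\G$ give an $(H,L)$-parsing with $K\ll VL/H^2$.
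\end{enumerate}
\end{lemma}

\begin{proof}
For (i), locate the window of one $n$ from each block in $W$, and use the same shift for the whole block.

For (ii), do the same with $W'$. This gives a shift $b$ for each block such that $x$ around $t_n$ agrees with $W'$ around $v_n=t_n-b$, up to distance $19L$. Cut $[0,V]$ into intervals $J$ of length at most $H$, using $O(V/H)$ intervals. If $J$ contains some $v_n$, then the $10H$-window at this $n$ gives an integer $b_J$ with $W'_i=W_{i-b_J}$ for all $i$ within $9H$ of $J$. Put $a_n=b+b_J$, where $v_n\in J$. Inside a block, $a_{n'}-a_n=b_{J'}-b_J$ with $J$ and $J'$ at distance at most $L$. Taking all intervals but the last of length $H$, there are $O(VL/H^2)$ such pairs.
\end{proof}

\begin{corollary}\label{cor:exp2}
If the prefix of $x$ of length $P$ has at most $\ell P^{o(1)}$ factors of length $\ell$, uniformly in $\ell$, then $x$ has exponent $2$.
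\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:dict} to the prefix of length $\fl{4DN}$ to get words $W$ and $W'$ with $U\leq HN^{o(1)}$ and $V\leq LN^{o(1)}$. Then use Lemma \ref{lem:twolevel}(ii).
\end{proof}

For primitive substitutions there are fewer differences.

\begin{proposition}\label{prop:beta}
Let $\varphi$ be as in Theorem \ref{thm:range}. There is $\beta\in[1,2)$ with $\beta\leq\log\mathsf{M}(Q_\varphi)/\log\lambda$ such that every coding of every $x\in X_\varphi$ has exponent $\beta$.
\end{proposition}

\begin{proof}
A coding can be applied to $W$, so we consider $x\in X_\varphi$. Let $j$ be least such that all words $\varphi^j(b)$, $b\in\A$, have length at least $7H$. These lengths are $\asymp H$, and $x$ is a shift of $\varphi^j(x')$ for some $x'\in X_\varphi$. Let $W$ be the concatenation of the words $\varphi^j(w)$, $w\in\A^3$, so that $U\ll H$. If $t_n$ falls in the image of $x'_i$, let $a_n$ be the shift taking $\varphi^j(x'_{i-1}x'_ix'_{i+1})$ to its designated copy in $W$. Inside a block, $a_{n'}-a_n$ is the sum of one of $O(1)$ integers and $\pm|\varphi^j(v)|$, where $v$ is a word of $X_\varphi$ of length at most $M\asymp L/H$. We count the values $|\varphi^j(v)|$ in two ways. In both, $m=\log_\lambda M+O(1)$.

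\emph{First count.} Let $\tau$ be the return substitution on $\mathrm{R}_a$. It is primitive with dominant eigenvalue $\lambda$. Up to a bounded prefix and suffix, $v$ is a concatenation of return words which forms a factor of the fixed point of $\tau$. Desubstituting repeatedly, we write this part $v'$ of $v$ as a concatenation of words $\varphi^i(w)$, $w\in\mathrm{R}_a$, with $O(1)$ words for each $0\leq i\leq m$.

Let $s=\deg Q_\varphi$ and $\mathbf{l}(v')=(|\varphi^i(v')|)_{0\leq i<s}\in\Z^s$. This vector determines $|\varphi^j(v')|$. Moreover, $\mathbf{l}(\varphi^i(w))=C^i\mathbf{l}(w)$, where $C$ is the companion matrix of $Q_\varphi$. In a real Jordan basis for $C$, the vector $\mathbf{l}(v')$ therefore lies in a box with sides $O((m+1)^s\max(1,|\zeta|)^m)$, where $\zeta$ runs over the roots of $Q_\varphi$. The box contains $O((m+1)^{s^2}\mathsf{M}(Q_\varphi)^m)$ lattice points. This gives the bound for $K$ with $\beta_1=\log\mathsf{M}(Q_\varphi)/\log\lambda\geq1$.

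\emph{Second count.} It suffices to count the vectors $[v]=(|v|_b)_{b\in\A}$. For this we may replace $\varphi$ by a power and assume that all entries of $M_\varphi$ are at least $2$. Choose $m$ so that all words of $X_\varphi$ of length at most $M+1$ appear in $\varphi^m(a)$. Let $\mathcal{D}_m(b,b')$ be the set of vectors $[p]-[p']$, where $pb$ and $p'b'$ are prefixes of $\varphi^m(a)$. Each $[v]$ lies in one of these sets.

If $pb$ is a prefix of $\varphi^{m+1}(a)$, then $p=\varphi(p_1)q$, where $p_1b_1$ is a prefix of $\varphi^m(a)$ and $qb$ is a prefix of $\varphi(b_1)$. Hence
\[
|\mathcal{D}_{m+1}(b,b')|\leq\sum_{b_1,b_1'}E_{(b,b'),(b_1,b_1')}\,|\mathcal{D}_m(b_1,b_1')|,
\]
where the entry of $E$ is the number of distinct vectors $[q]-[q']$ that can occur. We have $0<E\leq M_\varphi\otimes M_\varphi$ entrywise. The second inequality is strict when $b=b'$ and $b_1=b_1'$, since the zero vector then arises at least twice. By the Perron--Frobenius theorem, the spectral radius of $E$ is less than $\lambda^2$. This gives the bound for $K$ with some $\beta_2\in[1,2)$, and we take $\beta=\min(\beta_1,\beta_2)$.
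\end{proof}

\subsection*{The main estimate}
The frequency $\theta$ in the next lemma is needed only for substitutions of polynomial growth.

\begin{lemma}\label{lem:key}
Let $0<\varepsilon\leq1$, $0<\Delta,r\leq D$, $B>0$ and $\theta\in\R$. Suppose that $x$ has an $(H,L)$-parsing of defect $O(\varepsilon)$, where
\begin{equation}\label{eq:sizes}
L\leq\Delta N,\qquad HL\leq rDN,\qquad |\theta|HL\leq\varepsilon DN.
\end{equation}
Let $g$ be a rule of radius $H$ such that, for all $y\in\A^{\Z}$,
\begin{enumerate}
\item $|g(y;\alpha,t)-g(y;\alpha',t')|\ll\varepsilon$ whenever $|\alpha-\alpha'|\leq\Delta$ and $|t-t'|\leq r$;
\item $|\int_Jg(y;\alpha,t)e(\theta t)\,dt|\leq B$ for all $\alpha$ and all intervals $J$ of length at most $H$.
\end{enumerate}
Then
\[
\frac1N\Big|\sum_{n\in I}g(x;\alpha_n,t_n)e(\theta t_n)\Big|\ll\varepsilon+N^{-1/2}+\mathcal{E}^{1/2}\log N,
\]
where
\[
\mathcal{E}=\Big(1+\frac B\Delta\Big)\frac{DU}{HL}\Big(\frac Dr+K\Big).
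\]
\end{lemma}

\begin{proof}
\emph{Short progressions.} Let $S=\fl{H/D}$. Since $H^2\leq HL\leq D^2N$, we have $1\leq S\leq N^{1/2}$. Up to an error $O(S+\varepsilon N)$, the sum over $I$ is bounded by $\sum_{n\in\G}A_n$, where
\[
A_n=\Big|\frac1S\sum_{0\leq s<S}g(x;\alpha_{n+s},t_{n+s})e(\theta t_{n+s})\Big|.
\]
Cut $[D,3D]$ into $O(D/\Delta)$ intervals of length at most $\Delta$, and let $\alpha^*$ be the left endpoint of the one containing $\alpha$. Put
\[
A(\alpha,u)=\Big|\frac1S\sum_{0\leq s<S}g(W;\alpha^*,u+s\alpha)e(\theta s\alpha)\Big|.
\]
A \emph{cell} is a rectangle $\alpha(J)\times[ir,(i+1)r)$, where $J$ is a block meeting $(DN,2^cDN]$ and $i$ is an integer in $[0,U/r]$. The cells are disjoint, lie in $[D,3D]\times[0,2U]$, and have area $\asymp Lr/N$. For $n\in\G$ let $u_n=t_n-a_n\in[0,U]$. Let $\nu(\mathcal{C})$ be the number of $n\in\G$ with $(\alpha_n,u_n)$ in the cell $\mathcal{C}$.

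Let $(\alpha,u)$ lie in the same cell as $(\alpha_n,u_n)$, and let $0\leq s<S$. Since $SD\leq L$, Taylor's formula gives
\[
\alpha_{n+s}=\alpha+O(L/N),\qquad t_{n+s}=t_n+s\alpha+O\big(HL/(DN)\big).
\]
By \eqref{eq:sizes} and (i), at a cost $O(\varepsilon)$ we may replace $e(\theta t_{n+s})$ by $e(\theta t_n)e(\theta s\alpha)$, and $g(x;\alpha_{n+s},t_{n+s})$ by $g(x;\alpha^*,a_n+u+s\alpha)$. The last value depends only on letters within $5H$ of $t_n$, so it equals $g(W;\alpha^*,u+s\alpha)$. Thus $A_n\leq A(\alpha,u)+O(\varepsilon)$. Averaging over the cell and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:CS}
\sum_{n\in\G}A_n\ll\varepsilon N+\Big(\sum_{\mathcal{C}}\nu(\mathcal{C})^2\Big)^{1/2}\Big(\frac N{Lr}\int_D^{3D}\!\!\int_0^{2U}A(\alpha,u)^2\,du\,d\alpha\Big)^{1/2}.
\end{equation}

\emph{The mean square.} Fix one of the intervals $J$ on which $\alpha^*$ is constant. Let $\tilde g(v)=g(W;\alpha^*,v)e(\theta v)$ for $0\leq v\leq5U$, and $\tilde g(v)=0$ otherwise. Extending the integral over $u$ to $\R$ and expanding the square gives
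\[
\int_J\int_0^{2U}A^2\,du\,d\alpha\leq\frac1{S^2}\sum_{0\leq s,s'<S}\int_0^{5U}\Big|\int_J\tilde g\big(v+(s-s')\alpha\big)\,d\alpha\Big|\,dv.
\]
The inner integral is at most $\Delta$ if $s=s'$. Otherwise it is at most $B/|s-s'|$ by (ii), because $S\Delta\leq H$. Summing over $s$, $s'$ and $J$, we obtain
\begin{equation}\label{eq:meansq}
\int_D^{3D}\!\!\int_0^{2U}A^2\,du\,d\alpha\ll\frac{D^2U}H\Big(1+\frac B\Delta\Big)\log N.
\end{equation}

\emph{Collisions.} Suppose that $n<n'$ belong to the same cell. Then $h=n'-n\leq L/D$ and
\[|(n+h)^c-n^c-k|<r,\qquad\text{where } k=a_{n'}-a_n.\]
Since $t_{n'}-t_n>D\geq r$, we have $k\neq0$, so there are at most $K$ values of $k$. The function $\xi\mapsto(\xi+h)^c-\xi^c$ has derivative $\gg hD/N$ on $[N,2N]$. For given $k$ and $h$ there are therefore $O(1+rN/(hD))$ values of $n$. By \eqref{eq:sizes} we have $L\leq rN$, and so
\begin{equation}\label{eq:coll}
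\sum_{\mathcal{C}}\nu(\mathcal{C})^2\ll N+K\sum_{h\leq L/D}\Big(1+\frac{rN}{hD}\Big)\ll\frac{rN}D\Big(\frac Dr+K\Big)\log N.
\end{equation}
Inserting \eqref{eq:meansq} and \eqref{eq:coll} into \eqref{eq:CS} finishes the proof.
\end{proof}

The next proposition allows the test function to depend on the step $\alpha_n$, and on a part of $x$ that covers many consecutive sample points. This is what gives access to frequencies of words.

\begin{proposition}\label{prop:sampling}
Assume one of the following:
\begin{enumerate}
\item $x$ has exponent $\beta$ and $c<1+\beta/(3\beta-1)$;
\item $p_x(\ell)=O(\ell^\kappa)$ with $1\leq\kappa<2$, and $c<4/(\kappa+2)$.
\end{enumerate}
There is $\eta>0$ such that every rule $F$ of radius $DN^\eta$ which is $N^\eta$-Lipschitz in $\alpha$ and in $t$ satisfies
\[
\sum_{n\in I}F(x;\alpha_n,t_n)=\int_IF(x;\alpha(\xi^c),\xi^c)\,d\xi+O(N^{1-\eta}).
\]
\end{proposition}

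\begin{proof}
Put $\varepsilon=N^{-2\eta}$ and $F_R=F*\psi_R$. Let $R_0=N^{-3\eta}$, and let $R_1$ be the largest number $2^iR_0$ not exceeding $D/\varepsilon$. Then $|F-F_{R_0}|\leq\varepsilon$. The function $\xi\mapsto F_{R_1}(x;\alpha(\xi^c),\xi^c)$ is $O(\varepsilon)$-Lipschitz, so its sum and integral over $I$ differ by $O(\varepsilon N)$. It remains to show that the sum and the integral are $O(\varepsilon N)$ for each of the $O(\log N)$ rules
\[g=\tfrac12(F_R-F_{2R}),\qquad R=2^iR_0,\quad R_0\leq R<R_1.\]

The integral of $g$ in $t$ over any interval is $O(R)$. To bound the integral over $I$, substitute $t=\xi^c$ and cut the range into $O(DN^{3\eta})$ intervals of length at most $N^{1-3\eta}$. On each of them we may fix $\alpha$, changing $g$ by $O(\varepsilon)$. The weight $d\xi/dt\ll1/D$ is monotone, so each interval then contributes $O(R/D)$. The total is $O(\varepsilon N+RN^{3\eta})=O(\varepsilon N)$.

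For the sum we use Lemma \ref{lem:key} with $\theta=0$, $\Delta=N^{-3\eta}$, $r=\varepsilon R$ and $B\ll R$. Its conditions (i) and (ii) hold, and $N^{-5\eta}\leq r\leq D$. The rule $g$ has radius $H$ provided that $H\geq DN^{3\eta}$. We get
\begin{equation}\label{eq:E}
\mathcal{E}\lesssim\frac UH\Big(\frac{D^2}L+\frac{DRK}L\Big),
\end{equation}
and it suffices to bound the right side by $\lesssim N^{-\delta}$ with $\delta>0$ independent of $\eta$.

In case (i), let $\omega=\beta/(3\beta-1)\leq1/2$, so that $c-1<\omega$. Take
\[L=DN^\omega,\qquad H=\min(L,rN^{1-\omega}).\]
For small $\eta$ we have $DN^{3\eta}\leq H\leq L\leq N$, and \eqref{eq:sizes} holds. Also $U/H\lesssim1$ and $D^2/L=D/N^\omega$. If $H=L$, then $K\lesssim1$ and $DRK/L\lesssim D/N^\omega$. Otherwise, since $\beta(3\omega-1)=\omega$,
\[
\frac{DRK}L\lesssim\frac R{N^\omega}\Big(\frac{DN^{2\omega-1}}R\Big)^\beta=R^{1-\beta}\Big(\frac D{N^\omega}\Big)^\beta\lesssim\frac D{N^\omega}.
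\]
So we can take $\delta=\omega-(c-1)$.

In case (ii), take $H=L=(DN)^{1/2}N^{-3\eta}$. Again $H\geq DN^{3\eta}$ and \eqref{eq:sizes} holds. Lemmas \ref{lem:dict} and \ref{lem:twolevel}(i) give a parsing of defect $0$ with $U\ll L^\kappa$ and $K=0$. By \eqref{eq:E}, $\mathcal{E}\lesssim D^2L^{\kappa-2}\lesssim N^{c(\kappa+2)/2-2}$, and the exponent is negative.
\end{proof}

\begin{corollary}\label{cor:freq}
Under either assumption of Proposition \ref{prop:sampling}, formula \eqref{eq:freq} holds.
\end{corollary}

\begin{proof}
We may assume that $f$ takes values in $\{0,1\}$. Apply the proposition to the envelopes of the rule $f(y_{\fl t})$ at scale $N^{-\eta/2}$. Their integrals over $I$ differ by $O(N^{1-\eta/2})$. Now sum over dyadic intervals.
\end{proof}

This proves Theorem \ref{thm:threshold}(i) and, by Proposition \ref{prop:beta}, the part of Theorem \ref{thm:range} concerning \eqref{eq:freq}.

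\subsection*{Arbitrary substitutions}
Let $x$ be a coding of $\varphi^\infty(a)$. By a theorem of Cobham \cite[Sec.\ 7.5]{AS} we may take $\varphi$ nonerasing, and we may assume that all letters occur in $\varphi^\infty(a)$. If some letter $b$ occurs twice in some $\varphi^k(b)$, then $|\varphi^m(a)|$ grows exponentially, and we say that $\varphi$ is \emph{exponential}.

Otherwise, consider the graph with an edge $b\to b'$ for each occurrence of $b'$ in $\varphi(b)$. Each strongly connected component is a cycle or a single vertex. After passing to a power of $\varphi$, we can therefore order the letters so that $\varphi(b)$ consists of smaller letters and at most one $b$. By induction $|\varphi^m(b)|\asymp m^{d_b}$ for integers $d_b\geq0$. If $\varphi(b)=ubv$, then all letters $b'$ of $uv$ have $d_{b'}<d_b$. We say that $\varphi$ is \emph{polynomial of degree} $d=d_a\geq1$. In this case $x$ may have quadratic complexity, and we use the following description instead.

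\begin{lemma}\label{lem:poly}
Let $\varphi$ be polynomial of degree $d$, and let $m\geq1$.
\begin{enumerate}
\item For $1\leq j\leq d$, the word $\varphi^m(a)$ is a concatenation of $O(m^{d-j})$ factors of a single word $W_j$ of length $O(m^j)$.
\item There is $q\geq1$, independent of $m$, such that $\varphi^m(a)$ is a concatenation of $O(m^{d-1})$ words of period $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_j$ be the concatenation of all letters and of all words $\varphi^m(b)$ such that $d_b\leq j$ and $b$ occurs in $\varphi(b)$. We show by induction on $b$ that, for $k\leq m$, the word $\varphi^k(b)$ is a concatenation of $O(m^{\max(d_b-j,0)})$ factors of $W_j$. This is clear for $k=0$. If $b$ does not occur in $\varphi(b)$, apply the induction hypothesis to the letters of $\varphi(b)$. If $\varphi(b)=ubv$, then
\begin{equation}\label{eq:ubv}
\varphi^k(b)=\varphi^{k-1}(u)\cdots\varphi(u)\,u\,b\,v\,\varphi(v)\cdots\varphi^{k-1}(v).
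\end{equation}
For $d_b\leq j$ this is a factor of $\varphi^m(b)$. For $d_b>j$ the induction hypothesis gives $O(m\cdot m^{d_b-1-j})$ factors. This proves (i).

If $d_b\leq1$, the words $\varphi^i(u)$ and $\varphi^i(v)$ have bounded length, so they are eventually periodic in $i$. By \eqref{eq:ubv}, $W_1$ is a concatenation of $O(1)$ words with a common period $q$. Now (ii) follows from (i) with $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freq}]
If $p_x(\ell)\leq\ell^{1+o(1)}$, then \eqref{eq:freq} follows from Corollaries \ref{cor:exp2} and \ref{cor:freq}. This includes polynomial substitutions of degree $1$, for which $x$ is eventually periodic.

If $\varphi$ is exponential, the prefix of length $P$ lies in $\varphi^m(a)$ with $m\ll\log P$. For a factor of length $\ell\geq2$, take the least $k$ such that it appears in some $\varphi^k(b)$. It then covers one of the $O(1)$ boundaries between the images under $\varphi^{k-1}$ of the letters of $\varphi(b)$. So there are $O(\ell\log P)$ such factors, and the same two corollaries apply.

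Let $\varphi$ be polynomial of degree $d\geq2$, and let $f$ take values in $\{0,1\}$. Let $m$ be least with $|\varphi^m(a)|\geq5DN$. Then $m^d\asymp DN$, and since $1-1/c<2/7$,
\begin{equation}\label{eq:Dm}
D\ll m^{2d/7}N^{-\delta}
\end{equation}
for some $\delta>0$ depending only on $c$. With $q$ from Lemma \ref{lem:poly}, write
\[
f(x_{\fl t})=\sum_{0\leq\rho<q}\chi_\rho(t)\,x^{(\rho)}_{\fl t},\qquad x^{(\rho)}_i=f(x_{q\fl{i/q}+\rho}),
\]
where $\chi_\rho$ is the indicator of $[\rho,\rho+1)+q\Z$. Fix $\rho$. The function $x^{(\rho)}_{\fl t}$ has $O(m^{d-1})$ jumps in $[0,4DN]$. Replace it by its envelopes at scale $R=\min(m,D)N^{-\eta}$, and replace $\chi_\rho$ by its envelopes at scale $N^{-\eta}$. The upper and lower products have integrals over $I$ that differ by $O(N^{1-\eta})$. Up to an error $O(1/N)$, the envelopes of $\chi_\rho$ are trigonometric polynomials with bounded coefficients and frequencies $\theta\in q^{-1}\Z$, $|\theta|\leq N^{2\eta}$. Put $\varepsilon=N^{-4\eta}$. It thus suffices to show that, for these $\theta$ and for either envelope $g$ of $x^{(\rho)}_{\fl t}$,
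\begin{equation}\label{eq:twisted}
\sum_{n\in I}g(t_n)e(\theta t_n)=\int_Ig(\xi^c)e(\theta\xi^c)\,d\xi+O(\varepsilon N).
\end{equation}

For $\theta=0$, formula \eqref{eq:twisted} is clear for the slowly varying function $g*\psi_{D/\varepsilon}$. We subtract this function from $g$. What remains has integral $O(D/\varepsilon)$ over every interval. For $\theta\neq0$, repeated integration by parts shows that $g(t)e(\theta t)$ has integral $O(1)$ over every interval of length at most $N^2$, because $R$ exceeds a fixed positive power of $N$. These bounds hold with any binary sequence in place of $x^{(\rho)}$. In both cases the integral in \eqref{eq:twisted} is now $O(\varepsilon N)$, and conditions (i) and (ii) of Lemma \ref{lem:key} hold with $\Delta=D$, $r=\varepsilon R$ and $B\lesssim D$.

We next choose a parsing of $x^{(\rho)}$. Let
\[
j'=\fl{4d/7},\qquad j=\min(j',d-j'),\qquad H=\varepsilon m^j,\qquad L=\varepsilon m^{j'}.
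\]
Since $d\geq2$, we have $j'\geq2d/7$. Considering the cases $j=j'$ and $j=d-j'$ separately, we find
\begin{equation}\label{eq:jj}
\tfrac27d\leq j\leq j',\qquad j+j'\leq d,\qquad\tfrac47d\leq j'+1,\qquad\tfrac27d+j'\leq2j.
\end{equation}
For small $\eta$, the first two of these and \eqref{eq:Dm} show that $H\geq D$, that our rule has radius $H$, and that \eqref{eq:sizes} holds.

Let $\G$ consist of those $n$ for which $t_n$ is farther than $11H$ from all cuts in the factorisation of Lemma \ref{lem:poly}(i) for $j$, and farther than $21L$ from all cuts in the one for $j'$. This excludes $O(m^{d-j}H/D+m^{d-j'}L/D)=O(\varepsilon N)$ integers. Away from the cuts, a window of $x^{(\rho)}$ is determined by a position in $W_j$ (or $W_{j'}$) and a residue modulo $q$. So the hypothesis of Lemma \ref{lem:twolevel}(ii) holds with words of lengths $U\ll m^j$ and $V\ll m^{j'}$. Hence $K\lesssim m^{2j'-2j}$ and
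\[
\mathcal{E}\lesssim\frac D{m^{j'}}\Big(\frac D{\min(m,D)}+m^{2j'-2j}\Big)\leq\frac{D^2}{m^{j'+1}}+\frac D{m^{j'}}+Dm^{j'-2j}\ll N^{-\delta},
\]
by \eqref{eq:Dm} and \eqref{eq:jj}. Lemma \ref{lem:key} now gives \eqref{eq:twisted}, and \eqref{eq:freq} follows.

Finally, the integral in \eqref{eq:freq} equals $c^{-1}\int_0^{N^c}f(x_{\fl t})t^{1/c-1}\,dt$. The claims about frequencies follow by partial summation, in both directions.
\end{proof}

\subsection*{A sequence of almost quadratic complexity}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(ii)]
For large $k$ let $m=\fl{k/2}-5$, and call the multiples of $2^m$ in $[2^k,2^{k+1}]$ \emph{nodes}. Put $s_n=\fl{n^c}$ at the nodes. Between consecutive nodes define $s_n$ by repeated bisection, using $s_{(n+n')/2}=\fl{(s_n+s_{n'})/2}$. The pieces obtained after $i$ bisections have lengths within $1$ of $2^{-i}$ times the original length, so $d_n=s_{n+1}-s_n\sim cn^{c-1}$. Between consecutive nodes, $\xi^c$ differs from its chord by at most $2^{-13}2^{k(c-1)}$, and rounding contributes $O(k)$. Thus $|s_n-n^c|<d_n/100$ for large $n$.

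Let $x$ be $0$ on an initial segment, and afterwards let
\[
x_{[s_n,s_{n+1})}=1^h0^{d_n-2h}1^h,\qquad h=\fl{d_n/10}.
\]
The letter $1$ has frequency $1/5$, and $x_{\fl{n^c}}=1$ for all large $n$.

We count the words of length $\ell$. Let $C$ be a large constant. Positions below $C\ell^2$ contribute $O(\ell^2)$ words, so consider a word starting at $t\in[s_n,s_{n+1})$ with $t\geq C\ell^2$. If $d_n\geq20\ell$, it changes letter at most once, and there are $O(\ell)$ such words. Otherwise let $j\geq0$ be least with $2^jd_n\geq2\ell$. As $2^md_n\asymp t^{1/2}$, we have $j<m$. The word lies in two consecutive pieces of the form $x_{[s_{i2^j},s_{(i+1)2^j})}$. Each has length $\asymp\ell$ and is determined by $j$ and its length.

The two lengths differ by $O(1)$ unless the pieces meet at a node. In that case the mean gaps on the two sides differ by $O(d_n2^{-m})$, so the lengths differ by $O(1+\ell2^{-m})$. There are $O(\ell)$ nodes with $2^m<\ell$, and the positions near them contribute $O(\ell^2)$ words. In all other cases the word is determined by $j=O(\log\ell)$, one of $O(\ell)$ pairs of lengths, and one of $O(\ell)$ starting points. Hence $p_x(\ell)=O(\ell^2\log\ell)$.
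\end{proof}

\section{Fibres over the maximal equicontinuous factor}

In this section we prove Theorem \ref{thm:law} and the rest of Theorem \ref{thm:range}. We use the Host--Kra seminorms. For a bounded real function on an ergodic system they are given by
\[
\hk{f}_1=\Big|\int f\Big|,\qquad\hk{f}_{s+1}^{2^{s+1}}=\lim_{M\to\infty}\frac1M\sum_{m<M}\hk{f\cdot f\circ T^m}_s^{2^s}.
\]
They do not change when $f$ is lifted to an ergodic extension. We need two facts about them.

\begin{theorem}\label{thm:HK}\leavevmode
\begin{enumerate}
\item For real functions $f_1,\dots,f_s$ bounded by $1$ on an ergodic system,
\[
\limsup_{M\to\infty}\Big\|\frac1M\sum_{m<M}\prod_{i=1}^sf_i\circ T^{im}\Big\|_2\leq s\min_i\hk{f_i}_s.
\]
\item On a minimal, uniquely ergodic subshift of linear complexity, a bounded real function orthogonal to all eigenfunctions has $\hk{f}_s=0$ for every $s$.
\end{enumerate}
\end{theorem}

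\begin{proof}
Part (i) is \cite[Thm.\ 12.1]{HK}. A system as in (ii) has finite rank \cite{Fer}, so its only nilsystem factors are rotations \cite[Sec.\ 3.1]{HKM}. By the structure theorem of \cite{HK}, all seminorms of a function orthogonal to every nilsystem factor vanish.
\end{proof}

Proposition \ref{prop:sampling} will show that every limit distribution is invariant under $T\times\dots\times T$. Linear complexity will then let us dominate it by a distribution of arithmetic progressions, which has a second invariance. The way we use these two invariances is close to the treatment of systems of arithmetic progressions by Frantzikinakis and Host \cite{FH}. The unipotent system that appears on the level of $G$ is of the kind found for Hardy field sequences in \cite{Fra}.

\begin{proof}[Proof of Theorems \ref{thm:law} and \ref{thm:range}]
By Corollary \ref{cor:exp2} or Proposition \ref{prop:beta}, Proposition \ref{prop:sampling} applies to $x$ and $c$. Fix $k$. It suffices to prove equidistribution for $n\in(N,2N]$ as $N\to\infty$. Let $\sigma_N$ be the distribution on $X^{k+1}$ of
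\[
\big(T^{\fl{t+i\alpha(t)}}x\big)_{0\leq i\leq k},\qquad t=\xi^c,
\]
where $\xi$ is uniform in the real interval $(N,2N]$. The variable $t$ has a monotone density of size $\asymp1/(DN)$.

\emph{Passage to $\sigma_N$.} Let $f_0,\dots,f_k$ be indicators of cylinders. Let $f_i^\pm$ be the envelopes of the rule $f_i(T^{\fl t}y)$ at a fixed small scale $R$, and put
\[F^\pm(y;\alpha,t)=\prod_{i=0}^kf_i^\pm(y;t+i\alpha).\]
These are rules of radius $O(D)$ with Lipschitz constant $O(1/R)$. Since $t_{n+i}=t_n+i\alpha_n+O(D/N)$, the product $\prod_if_i(T^{\fl{t_{n+i}}}x)$ lies between $F^-(x;\alpha_n,t_n)-o(1)$ and $F^+(x;\alpha_n,t_n)+o(1)$. The means of $F^\pm(x;\alpha(t),t)$ differ from $\int\bigotimes f_i\,d\sigma_N$ by $O(R)$. Apply Proposition \ref{prop:sampling}, and let $N\to\infty$ and then $R\to0$. We see that it suffices to prove that every weak limit $\sigma$ of the measures $\sigma_N$ equals \eqref{eq:law}.

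Let $T_1=T\times\dots\times T$ and $T_2=\mathrm{id}\times T\times\dots\times T^k$. Replacing $t$ by $t+1$ increases each $\fl{t+i\alpha(t)}$ by $1$, outside a set of probability $O(1/N)$. Hence $\sigma$ is $T_1$-invariant.

\emph{Domination.} If $a=\fl{\alpha(t)}$ and $s=\fl t$, then $\fl{t+i\alpha(t)}=s+ia+e_i$ with $0\leq e_i\leq k$. For a given $a\in[D-1,3D]$, the integer $s$ lies in an interval $J_a$ of length $O(N)$. So for every locally constant $\Phi\geq0$ on $X^{k+1}$,
\[
\int\Phi\,d\sigma_N\ll\frac1{DN}\sum_a\sum_{e\in\{0,\dots,k\}^{k+1}}\sum_{s\in J_a}\Phi\big((T^{s+ia+e_i}x)_i\big).
\]
For large $N$ the innermost sum depends only on a factor of $x$ of length $\ell\asymp N$, with $\ell$ independent of $\Phi$. By Lemma \ref{lem:dict} and linear complexity, there are $O(1)$ points $x^{(j)}\in X$, depending on $N$, such that each of these factors appears in some $x^{(j)}_{[0,2\ell)}$. Let $\sigma'_N$ be the distribution of $(T^{s+ia+e_i}x^{(j)})_i$, where $s\in[0,2\ell)$, $a\in[D-1,3D]$, $e$ and $j$ are independent and uniform. Then $\int\Phi\,d\sigma_N\leq C\int\Phi\,d\sigma'_N$ for large $N$, with $C$ independent of $\Phi$.

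Passing to a subsequence, we get a limit $\sigma'$ with $\sigma\leq C\sigma'$. The ranges of $s$ and $a$ have lengths tending to infinity, so $\sigma'$ is invariant under both $T_1$ and $T_2$.

\emph{Independence of the fibres.} Let $f_0,\dots,f_k$ be real Borel functions on $X$ bounded by $1$, and let $f=\bigotimes f_i$. By invariance under $T_1T_2$,
\[
\int f\,d\sigma'=\int\frac1M\sum_{m<M}\prod_{i=0}^kf_i(T^{(i+1)m}y_i)\,d\sigma'(y_0,\dots,y_k).
\]
By unique ergodicity, every $T_1$-ergodic component of $\sigma'$ has all marginals equal to $\mu$. Applying Theorem \ref{thm:HK}(i) on each component and using Fatou's lemma, we get $|\int f\,d\sigma'|\leq(k+1)\hk{f_i}_{k+1}$ for every $i$.

Let $f^*$ be the projection of $f$ to the $T_1$-invariant functions in $L^2(\sigma')$. The last bound applies to $f\cdot f\circ T_1^m$. With the mean ergodic theorem and H\"older's inequality, it gives
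\[
\|f^*\|_2^2=\lim_{M\to\infty}\frac1M\sum_{m<M}\int f\cdot f\circ T_1^m\,d\sigma'\leq(k+1)\hk{f_i}_{k+2}^2.
\]
The density $d\sigma/d\sigma'$ is bounded and $T_1$-invariant, so $\int f\,d\sigma=\int f^*\,d\sigma$. By Theorem \ref{thm:HK}(ii), this vanishes as soon as one $f_i$ is orthogonal to all eigenfunctions.

Since the eigenfunctions are continuous, they span the functions that factor through $\pi$. We may therefore replace each $f_i$ by $\bar f_i\circ\pi$, where $\bar f_i(z)=\int f_i\,d\mu_z$, without changing $\int f\,d\sigma$. In other words,
\begin{equation}\label{eq:relind}
\sigma=\int_{G^{k+1}}\mu_{z_0}\otimes\dots\otimes\mu_{z_k}\,d\bar\sigma(z_0,\dots,z_k),
\end{equation}
where $\bar\sigma$ is the image of $\sigma$ in $G^{k+1}$.

\emph{The distribution on $G$.} The group $\widetilde G$ from \eqref{eq:susp} has fundamental domain $G\times[0,1)$, on which its Haar measure is the product measure. The homomorphism $\iota\colon\R\to\widetilde G$, $\iota(t)=(0,t)$, has dense image. So every nontrivial character of $\widetilde G$ pulls back to $e(\theta t)$ with $\theta\neq0$. For $(\theta,\theta')\neq(0,0)$, integration by parts gives
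\[
\frac1N\int_N^{2N}e\big(\theta\xi^c+\theta'c\xi^{c-1}\big)\,d\xi\longrightarrow0.
\]
Hence $(\iota(t),\iota(\alpha(t)))$ becomes equidistributed in $\widetilde G^2$.

The map $\Pi\colon\widetilde G\to G$, $\Pi(z,u)=z+\fl u\gamma$, is well defined and continuous outside a null set, and
\[
\pi\big(T^{\fl{t+i\alpha(t)}}x\big)=\pi(x)+\Pi\big(\iota(t)+i\,\iota(\alpha(t))\big).
\]
As $\pi$ is continuous, $\bar\sigma$ is the distribution of $(\pi(x)+z+iw+\fl{u+iv}\gamma)_{0\leq i\leq k}$ for independent uniform $z,w\in G$ and $u,v\in[0,1)$. The term $\pi(x)$ is absorbed by $z$. Together with \eqref{eq:relind}, this shows that $\sigma$ is the measure \eqref{eq:law}.
\end{proof}

\begin{thebibliography}{DDMSS22}

\bibitem[AS03]{AS} J.-P. Allouche and J. Shallit, \emph{Automatic sequences. Theory, applications, generalizations}, Cambridge University Press, 2003.

\bibitem[Aue24]{Auer} M. Auer, \emph{Weak mixing and sparse equidistribution}, arXiv:2408.15238.

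\bibitem[Bel08]{Bell} J. P. Bell, \emph{Logarithmic frequency in morphic sequences}, J. Th\'eor. Nombres Bordeaux 20 (2008).

\bibitem[BW96]{BW} M. Boshernitzan and M. Wierdl, \emph{Ergodic theorems along sequences and Hardy fields}, Proc. Nat. Acad. Sci. U.S.A. 93 (1996).

\bibitem[DDM12]{DDM} J.-M. Deshouillers, M. Drmota and J. F. Morgenbesser, \emph{Subsequences of automatic sequences indexed by $\lfloor n^c\rfloor$ and correlations}, J. Number Theory 132 (2012).

\bibitem[DDMSS22]{DDMSS} J.-M. Deshouillers, M. Drmota, C. M\"ullner, A. Shubin and L. Spiegelhofer, \emph{Synchronizing automatic sequences along Piatetski-Shapiro sequences}, arXiv:2211.01422.

\bibitem[DHS99]{DHS} F. Durand, B. Host and C. Skau, \emph{Substitutional dynamical systems, Bratteli diagrams and dimension groups}, Ergodic Theory Dynam. Systems 19 (1999).

\bibitem[Fer96]{Fer} S. Ferenczi, \emph{Rank and symbolic complexity}, Ergodic Theory Dynam. Systems 16 (1996).

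\bibitem[For19]{Forni} G. Forni, \emph{Twisted translation flows and effective weak mixing}, arXiv:1908.11040.

\bibitem[Fra22]{Fra} N. Frantzikinakis, \emph{Furstenberg systems of Hardy field sequences and applications}, J. Anal. Math. 147 (2022).

\bibitem[FH18]{FH} N. Frantzikinakis and B. Host, \emph{The logarithmic Sarnak conjecture for ergodic weights}, Ann. of Math. 187 (2018).

\bibitem[Hos86]{Host} B. Host, \emph{Valeurs propres des syst\`emes dynamiques d\'efinis par des substitutions de longueur variable}, Ergodic Theory Dynam. Systems 6 (1986).

\bibitem[HK05]{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005).

\bibitem[HKM14]{HKM} B. Host, B. Kra and A. Maass, \emph{Complexity of nilsystems and systems lacking nilfactors}, J. Anal. Math. 124 (2014); arXiv:1203.3778.

\bibitem[KNP23]{KNP} T. Kociumaka, G. Navarro and N. Prezza, \emph{Toward a definitive compressibility measure for repetitive sequences}, IEEE Trans. Inform. Theory 69 (2023).

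\bibitem[KM21]{KM} E. Krawczyk and C. M\"ullner, \emph{Automaticity of uniformly recurrent substitutive sequences}, arXiv:2111.13134.

\bibitem[MR05]{MR} C. Mauduit and J. Rivat, \emph{Propri\'et\'es $q$-multiplicatives de la suite $\lfloor n^c\rfloor$, $c>1$}, Acta Arith. 118 (2005).

\bibitem[MS17]{MS} C. M\"ullner and L. Spiegelhofer, \emph{Normality of the Thue--Morse sequence along Piatetski-Shapiro sequences, II}, Israel J. Math. 220 (2017).

\bibitem[Pav08]{Pav} R. Pavlov, \emph{Some counterexamples in topological dynamics}, Ergodic Theory Dynam. Systems 28 (2008).

\bibitem[Pri26]{Bases} \emph{Prime numbers in several bases}, preprint, arXiv:2612.37592.

\bibitem[Que10]{Que} M. Queff\'elec, \emph{Substitution dynamical systems. Spectral analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.

\bibitem[Spi14]{Sp14} L. Spiegelhofer, \emph{Piatetski-Shapiro sequences via Beatty sequences}, Acta Arith. 166 (2014).

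\bibitem[Spi20]{Sp20} L. Spiegelhofer, \emph{The level of distribution of the Thue--Morse sequence}, Compos. Math. 156 (2020).

\bibitem[Ven10]{Ven} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010).

\end{thebibliography}

\end{document}
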